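\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{mtheorem}{Main Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem*{define*}{Definition}
\newtheorem*{fact*}{Fact}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\cX}{\mathrm{X}}
\newcommand{\cY}{\mathrm{Y}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Pow}{\mathrm{Pow}}
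\newcommand{\Pos}{\mathrm{Pos}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\Ev}{\mathrm{Ev}}
\newcommand{\eps}{\varepsilon}

\title{Diophantine sets of integer polynomials\\ without parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We extend the Davis--Putnam--Robinson--Matiyasevich theorem from points to subschemes.
Given a recursively enumerable family of closed subschemes of $\mathbb{A}^k_\Z$,
one diophantine equation defines the set of their integer points
and has a polynomial solution along each of them.
It follows that a subset of $\Z[Z_1,\dots,Z_m]^k$ is diophantine with integer coefficients
if and only if it is recursively enumerable and stable under endomorphisms.
\end{abstract}

\section{Introduction}\label{sec-intro}

Let $\calA = \Z[Z_1,\dots,Z_m]$.
This paper determines the subsets of $\calA^k$ which can be defined
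by a diophantine equation with integer coefficients:
they are the recursively enumerable (r.e.)\ sets which are stable under all endomorphisms of $\calA$.

Both conditions are necessary,
because solutions can be searched for and because endomorphisms carry solutions to solutions.
All the work lies in the other direction.

The case $m=0$ is the theorem of Davis, Putnam, Robinson and Matiyasevich
(\cite{matiy}, see also \cite{davis}), which we call the DPRM theorem.
For polynomial rings it has been customary to admit the variables as coefficients of the equation.
With that convention, all r.e.\ sets are diophantine in $\Z[Z]$ by Denef (\cite{denef-zt}),
in polynomial rings over the integers of a totally real number field by Zahidi
(\cite{zahidi-thesis}, \cite{zahidi-poly}),
and in $\F_q[Z]$ by Demeyer (\cite{demeyer-ff}).
Our starting point is Demeyer's paper \cite{demeyer-nf},
which proves this for $\calR[Z]$ with $\calR$ a recursive subring of a number field.
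A general framework for such results is given in \cite{pasten}.
They have recently been extended to $\Q$ (see \cite{bb})
and to $\F_q(Z)$ (\cite{pv} for $q \equiv 3 \bmod 4$, and \cite{fehm} with its companion paper).

The earlier result closest to ours is due to Fehm (\cite{fehm}, Corollary~1.3).
It says that a subset of $\F_q(Z)^k$ is existentially definable without parameters
exactly when it is r.e.\ and stable under endomorphisms.
Fehm's formula picks a non-constant element $u$, recognised by $u^q \neq u$,
and lets it play the role of $Z$.
This cannot be done in $\Z[Z]$.
Evaluation at an integer is an endomorphism,
so no solvable equation keeps $u$ from being constant.
Our equations must have polynomial solutions and must still be correct at every single integer,
where degree arguments are of no use.
What is needed is therefore a stronger form of the DPRM theorem itself.

\begin{mtheorem}
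Let $\calI$ be an r.e.\ family of ideals of $\Z[Z_1,\dots,Z_k]$.
There is a finite system of equations $\Sigma(\vec x)$ with integer coefficients
and existentially quantified unknowns, such that:
\begin{enumerate}
\item[(a)] In every commutative ring, every zero $\vec x$ of an ideal in $\calI$ satisfies $\Sigma$.
\item[(b)] In $\Z$, and in every polynomial ring over $\Z$ in any set of variables,
	every $\vec x$ satisfying $\Sigma$ is a zero of an ideal in $\calI$.
\end{enumerate}
The number of unknowns and the degrees of the equations can be bounded in terms of $k$ alone.
\end{mtheorem}

In geometric terms, let $V_0, V_1, \dots$ be an r.e.\ family of closed subschemes of $\mathbb{A}^k_\Z$.
Then there is an affine scheme $X \to \mathbb{A}^k_\Z$ of finite type
which has a section over every $V_n$,
and whose integer points map onto $\bigcup_n V_n(\Z)$ and nothing more.
The DPRM theorem, which we use in the proof, is the case where each $V_n$ is an integer point.

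Section~\ref{sec-re} derives the classification announced above,
for every finitely generated domain with a Zariski dense set of integer points.
It also shows that the relations ``$y \in \Z[x_1,\dots,x_k]$'' and
``$x_1,\dots,x_k$ are algebraically dependent'' have diophantine definitions
which work in all polynomial rings over $\Z$ at once.
A third consequence is that every r.e.\ set of unsolvable equations in $k$ unknowns
reduces to one unsolvable equation by polynomial substitutions.

Our method is specific to the base ring $\Z$.
We do not treat other subrings of number fields,
and we do not decide whether $\Q[Z]$ is diophantine in $\Q(Z)$.
The relation with that problem is explained at the end of the paper.

\subsection{Definitions}\label{sec-definitions}

Rings are commutative with $1$, and $0 \in \N$.
We write $\vec Z$ for $(Z_1,\dots,Z_m)$.
Polynomials over $\Z$ are given to algorithms by their coefficients.
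A family of ideals is \emph{r.e.}\ if its members are the ideals generated by
an r.e.\ set of finite lists of polynomials.
A subset of $(\Z[\vec Z]/J)^k$ is \emph{r.e.}\ if its preimage in $\Z[\vec Z]^k$ is.

\begin{define*}
A \emph{system} $\Sigma(\vec x)$ is a formula
$$
	(\exists \vec w)\big(P_1(\vec x,\vec w) = 0 ~\wedge \dots \wedge~ P_s(\vec x,\vec w) = 0\big)
$$
in which the $P_i$ are polynomials over $\Z$.
Values of $\vec w$ which solve the equations are called \emph{witnesses}.
A subset of $\calR^k$ is \emph{diophantine without parameters}
if it consists of the tuples satisfying some system in the ring $\calR$.
\end{define*}

Systems are closed under conjunction, existential quantification and substitution of polynomials.
Divisibilities and congruences are systems.
In a subring of a power of $\Z$, the equations can be merged into the single equation $\sum P_i^2 = 0$.
We will constantly use that ring homomorphisms preserve systems:
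if $\Sigma(\vec x)$ holds in $\calR$ and $\varphi: \calR \to \calR'$,
then $\Sigma(\varphi(\vec x))$ holds in $\calR'$.

\begin{define*}
A sequence $(F_n)_{n \in \N}$ in $\Z[\vec Z]$ is \emph{certified} by a system $\Sigma(n,\vec x,y)$
if the following hold for every $n \in \N$:
\begin{enumerate}
\item[(C1)] $\Sigma(n, \vec Z, F_n)$ holds in $\Z[\vec Z]$.
\item[(C2)] If $\Sigma(n,\vec x,y)$ holds in $\Z$, then $y = F_n(\vec x)$.
\end{enumerate}
The sequence is \emph{certifiable} if such a system exists.
\end{define*}

So $\Sigma$ is an ordinary diophantine definition of $y = F_n(\vec x)$ over $\Z$,
with the extra property that for fixed $n$ the witnesses can be taken to be polynomials in $\vec x$.

\subsection{Overview}\label{sec-overview}

The Main Theorem is deduced from the following result of section~\ref{sec-all}:

\begin{theorem*}
Every computable sequence of polynomials in $\Z[Z_1,\dots,Z_m]$ is certifiable.
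\end{theorem*}

The plan comes from \cite{demeyer-nf},
where all integer polynomials are obtained from remainders of products of cyclotomic polynomials.
Those products are recognised there as the divisors of $Z^u-1$.
This test does not survive specialisation, since the integer $x^u-1$ usually has other divisors too.
We use instead the \emph{staircase polynomials} $\sum_{k<K} Z^{\lfloor k\theta+\rho \rfloor}$.
Each of them arises from a geometric series by two divisions with remainder,
and we prove that their differences fill all residue classes modulo $Z^N-1$.
A related phenomenon, that lattice point counts in bounded dimension can encode arbitrary finite sequences,
was found by Nguyen and Pak (\cite{nguyen-pak}).
Kronecker substitution then gives all polynomials in several variables.

This argument needs powers and inequalities, which are supplied in section~\ref{sec-powers}.
The usual definition of exponentiation fails (C1).
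It uses a Pell solution whose index is divisible by an earlier Pell solution,
so its witnesses grow exponentially in the base.
Short witnesses for exponentiation go back to Adleman and Manders (\cite{am}).
Here they must be actual polynomials, while in (C2) no bound on their size may be assumed.
We keep Matiyasevich's idea of comparing two Pell equations by congruences,
but take the second equation over a real quadratic ring which depends on the solution of the first.
Modulo a suitable integer, that ring becomes a ring of dual numbers.
One congruence then reveals both a Chebyshev polynomial and its derivative, and hence the index.
For inequalities we use sums of squares, as in \cite{denef-zt},
together with an induction on dimension which deals with the denominators.

\section{Special polynomials}\label{sec-special}

No systems occur in this section.
It contains the algebraic facts about the two families of polynomials that we use.

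\subsection{Chebyshev polynomials}\label{sec-cheb}

For $k \in \Z$, let $\cX_k, \cY_k \in \Z[Z]$ be given by
$$
	\cX_k + \sqrt{Z^2-1}\; \cY_k = (Z + \sqrt{Z^2-1})^k .
$$
Then $\cX_k^2 - (Z^2-1)\cY_k^2 = 1$, and
\begin{equation}\label{cheb-id}
	\cX_k(1) = 1, \quad \cY_k(1) = k, \quad \cX_k' = k \cY_k, \quad
	\cY_{j-k} = \cY_j \cX_k - \cX_j \cY_k ,
\end{equation}
where the prime denotes the derivative.
Modulo $2ZT - T^2 - 1$, the element $T - Z$ is a square root of $Z^2-1$.
This gives Julia Robinson's congruence in $\Z[Z,T]$:
\begin{equation}\label{cheb-power}
	T^n \equiv \cX_n(Z) + (T-Z)\cY_n(Z) \pmod{2ZT - T^2 - 1} \qquad (n \in \N).
\end{equation}

\begin{prop}\label{cheb-int}
Let $a \geq 2$ be an integer.
\begin{enumerate}
\item[(a)] The integer solutions of $x^2 - (a^2-1)y^2 = 1$ are the pairs $(\pm\cX_k(a), \cY_k(a))$ with $k \in \Z$.
\item[(b)] For $n \in \N$ we have $\cX_n(a) \geq a^n$ and $\cY_{n+1}(a) \geq (2a-1)^n$.
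\item[(c)] If $k \neq 0$ and $\cY_k(a)^2 \mid \cY_j(a)$, then $\cY_k(a) \mid j$.
\end{enumerate}
\end{prop}

\begin{proof}
Parts (a) and (c) are in \cite{davis}, Section~2;
negative indices are covered by $\cX_{-k} = \cX_k$ and $\cY_{-k} = -\cY_k$.
Part (b) follows by induction from
$\cX_{n+1} = Z\cX_n + (Z^2-1)\cY_n$ and $\cY_{n+1} = 2Z\cY_n - \cY_{n-1}$.
\end{proof}

Part (a) has an analogue over real quadratic rings when the conjugate of the parameter is small.
Pell equations with such parameters were used by Denef (\cite{denef-ok}).

\begin{prop}\label{cheb-quad}
Let $\calO \subset \R$ be an order in a real quadratic field, with conjugation $\xi \mapsto \bar\xi$.
Let $\alpha \in \calO$ satisfy $\alpha > 1$ and $|\bar\alpha| \leq 1/2$.
Then every solution in $\calO$ of $U^2 - (\alpha^2-1)V^2 = 1$
has the form $(U,V) = \pm(\cX_j(\alpha), \cY_j(\alpha))$ with $j \in \Z$.
\end{prop}

\begin{proof}
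The solutions form a group in the usual way,
in which $(\cX_j(\alpha), \cY_j(\alpha))$ is the $j$-th power of $(\alpha,1)$.
Sending $(U,V)$ to $\eta := U + V\sqrt{\alpha^2-1}$ is a homomorphism to $\R^*$.
Let $\omega := \alpha + \sqrt{\alpha^2-1} > 1$.
After multiplying $(U,V)$ by a sign and a power of $(\alpha,1)$,
we have $\omega^{-1/2} \leq \eta \leq \omega^{1/2}$.
Then
$$
	|V| = \frac{|\eta - \eta^{-1}|}{\omega - \omega^{-1}}
	\leq \frac{1}{\omega^{1/2} + \omega^{-1/2}} < \frac12 .
$$
The conjugate equation $\bar U^2 + (1-\bar\alpha^2)\bar V^2 = 1$ gives $|\bar V| < 2$.
The integer $V \bar V$ is therefore zero, so $(U,V) = \pm(1,0)$.
\end{proof}

\subsection{Staircase polynomials}\label{sec-stair}

\begin{define}
For positive rational numbers $\theta, \rho$ and $K \in \N$, the \emph{staircase polynomial}
with parameters $(\theta,\rho,K)$ is
$$
	H_{\theta,\rho,K} := \sum_{k=0}^{K-1} Z^{\lfloor k\theta + \rho \rfloor} .
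$$
The parameters are \emph{regular} if $k\theta+\rho \notin \Z$ for $0 \leq k < K$.
\end{define}

If the parameters are regular,
then a small change of $\theta$ and $\rho$ leaves the polynomial unchanged.
We use this freedom to steer the later terms of the sum.
Fix $N \geq 1$ and put $\Psi := 1 + Z + \dots + Z^{N-1}$.

\begin{lemma}\label{stair-step}
Let $(\theta,\rho,K)$ be regular and let $0 \leq r < N$.
There exist regular parameters $(\theta_1,\rho_1,K_1)$ and $L \in \N$ such that
$$
	H_{\theta_1,\rho_1,K_1} \equiv H_{\theta,\rho,K} + Z^r + L\Psi \pmod{Z^N-1} .
$$
\end{lemma}

\begin{proof}
Let $Q$ be a power of $N+1$ and write $Q = NL+1$.
Put
$$
	\theta_1 := \frac{Np}{Q}, \qquad \rho_1 := \frac{Nu + r + \frac12}{Q}, \qquad K_1 := K+Q ,
$$
where $p,u \in \N$ and $p \equiv 1 \pmod{N+1}$.
These parameters are regular, because $Q(k\theta_1+\rho_1)$ is never an integer.
If $Q$ is large, then $p$ and $u$ can be chosen
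such that $(\theta_1,\rho_1)$ is as close to $(\theta,\rho)$ as we like.
So we can arrange that the first $K$ terms of $H_{\theta_1,\rho_1,K_1}$ add up to $H_{\theta,\rho,K}$.

The other terms belong to $Q$ consecutive values of $k$.
Their exponents are $\lfloor (Nj+r+\frac12)/Q \rfloor = \lfloor (Nj+r)/Q \rfloor$ with $j = pk+u$.
As $p$ is coprime to $Q$, the number $j$ runs once through all classes modulo $Q$.
Adding $Q$ to $j$ adds $N$ to the exponent.
Modulo $Z^N-1$, these terms therefore add up to
\begin{equation}\label{stair-block}
	\sum_{j=0}^{Q-1} Z^{\lfloor (Nj+r)/Q \rfloor} .
\end{equation}
The numbers $Nj+r$ occurring here are the integers in $[0,NQ)$ which are congruent to $r$ modulo $N$.
For $0 \leq i < N$, the coefficient of $Z^i$ in \eqref{stair-block} counts those in $[iQ,(i+1)Q)$.
This interval contains $NL+1$ consecutive integers, and the first one is congruent to $i$.
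So the coefficient is $L+1$ for $i=r$, and $L$ otherwise.
\end{proof}

\begin{prop}\label{stair-all}
Let $F \in \Z[Z]$ and $N \geq 1$.
There exist staircase polynomials $H$ and $H^*$ with $F \equiv H - H^* \pmod{Z^N-1}$.
Their parameters can be computed from $F$ and $N$.
\end{prop}

\begin{proof}
We may assume that $\deg F < N$.
Choose $c_0 \in \N$ such that $F + c_0\Psi$ has no negative coefficient.
It is then a sum of monomials $Z^r$ with $r < N$.
Start with $K=0$ and apply Lemma~\ref{stair-step} once for each of these monomials.
This gives a staircase polynomial $H \equiv F + c\Psi$ with $c \in \N$.
Now take $H^* := H_{1,1/2,cN} \equiv c\Psi$.
Since suitable parameters exist, an exhaustive search finds them.
\end{proof}

\section{Certifying polynomials with integer coefficients}\label{sec-all}

This section relies on two statements which will be proved, independently of it, in section~\ref{sec-powers}:
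\begin{enumerate}
\item[(P1)] The sequence $(Z^n)$ is certifiable.
\item[(P2)] For every $m$ there is a system $\Pos_m(x)$ with the following properties.
	In $\Z[Z_1,\dots,Z_m]$ it holds for every polynomial which is non-negative on $\R^m$.
	In $\Z$ it implies $x \geq 0$.
\end{enumerate}
We first collect the operations which preserve certifiability.
Then we certify staircase polynomials, and from those we reach all polynomials.

\subsection{Compositions, quotients and remainders}

\begin{lemma}\label{closure}
Let $c: \N \to \N$ be computable.
\begin{enumerate}
\item[(a)] The sequence of constants $(c(n))$ is certifiable,
	and so is every sequence which does not depend on $n$.
\item[(b)] If $(F_n)$ is certifiable, then so is $(F_{c(n)})$.
\item[(c)] If $(F_n)$ in $l$ variables and $(G_{1,n}), \dots, (G_{l,n})$ in $\Z[\vec Z]$ are certifiable,
	then so is $(F_n(G_{1,n},\dots,G_{l,n}))$.
	In particular, sums, differences, products and $c(n)$-th powers of certifiable sequences are certifiable.
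\item[(d)] Let $G_n = F_n M_n$, where $M_n$ has no zero in $\Z^m$.
	If $(G_n)$ and $(M_n)$ are certifiable, then so is $(F_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the DPRM theorem, the graph of $c$ is defined in $\Z$ by a system $\Gamma(n,y)$.
It certifies $(c(n))$, since integer witnesses are constant polynomials.
A fixed polynomial $F$ is certified by $y = F(\vec x)$.
Writing $\Sigma_F$ for a system which certifies $(F_n)$, we take in (b), (c) and (d) the systems
\begin{gather*}
	(\exists n_1)\big(\Gamma(n,n_1) \wedge \Sigma_F(n_1,\vec x,y)\big), \\
	(\exists \vec g)\big(\textstyle\bigwedge_i \Sigma_{G_i}(n,\vec x,g_i) \wedge \Sigma_F(n,\vec g,y)\big), \\
	(\exists g,h)\big(\Sigma_G(n,\vec x,g) \wedge \Sigma_M(n,\vec x,h) \wedge g = yh\big).
\end{gather*}
For (C1) in the second system, apply the homomorphism $Z_i \mapsto G_{i,n}$ to the witnesses for $F_n$.
The other verifications are immediate.
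The statement about powers uses (P1) and (b).
\end{proof}

Let $W := 1 + Z_1^2 + \dots + Z_m^2$.
We say that a positive integer $C$ \emph{bounds} $E \in \Z[\vec Z,T]$
if the total degree of $E$ and the sum of the absolute values of its coefficients are both at most $C$.

\begin{lemma}\label{remainder}
Let $S$ be one of $1, Z_1, \dots, Z_m$.
Let $(C_n)$ and $(e_n)$ be computable sequences of positive integers and put $B_n := 4C_nW^{C_n}$.
Let $E_n, G_n \in \Z[\vec Z,T]$ be such that $C_n$ bounds $E_n$ and
$$
	\deg_T E_n < e_n, \qquad E_n \equiv G_n \pmod{T^{e_n} - S} .
$$
If $(G_n(\vec Z,B_n))$ is certifiable, then so is $(E_n(\vec Z,B_n))$.
\end{lemma}

\begin{proof}
We omit the index $n$.
Put $R := E(\vec Z,B)$ and $M := B^e - S$.
On $\R^m$ we have $|Z_i| \leq W$ and $B \geq 4W \geq 4$.
Hence
$$
	|R| \leq C W^C B^{e-1} = \tfrac14 B^e
	\quad\text{and}\quad
	M \geq B^e - W \geq \tfrac34 B^e .
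$$
It follows that
\begin{equation}\label{rem-ineq}
	M \pm 2R - 1 \geq 0 \quad\text{on } \R^m .
\end{equation}
By Lemma~\ref{closure}, the sequence $M$ is certifiable.
Introduce unknowns $g$ and $h$ by means of systems certifying $G(\vec Z,B)$ and $M$, and require
$$
	y \equiv g \pmod{h} ~\wedge~ \Pos_m(h+2y-1) ~\wedge~ \Pos_m(h-2y-1) .
$$
Condition (C1) holds by \eqref{rem-ineq}, by (P2), and because $R \equiv G(\vec Z,B) \pmod{M}$.
If the system holds in $\Z$, then $y$ and $R(\vec x)$ are congruent modulo $M(\vec x)$,
and both have absolute value less than $M(\vec x)/2$.
So they are equal.
\end{proof}

\subsection{Staircase polynomials}

\begin{prop}\label{stair-cert}
A sequence of staircase polynomials with computable parameters is certifiable.
\end{prop}

\begin{proof}
Here $m=1$, and again we omit the index $n$.
Let $H = H_{\theta,\rho,K}$, and write $\theta = a/q$ and $\rho = b/q$ with positive integers $a,b,q$.
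Let $ak+b = h_k q + r_k$ with $0 \leq r_k < q$.
Consider the three polynomials
$$
	G := \sum_{k<K} T^{ak+b}, \qquad
	E := \sum_{k<K} Z^{h_k} T^{r_k}, \qquad
	H = \sum_{k<K} Z^{h_k} .
$$
Compute an integer $C$ which bounds $E$ and $H$, and let $B := 4CW^C$.
We have
$$
	(B^a - 1)\, G(B) = B^b (B^{aK} - 1),
$$
and $B^a - 1$ has no real zero.
So $G(B)$ is certifiable by Lemma~\ref{closure}.

Next, $E \equiv G \pmod{T^q - Z}$ and $\deg_T E < q$.
By Lemma~\ref{remainder}, $E(Z,B)$ is certifiable.
Finally $H \equiv E \pmod{T-1}$, and $H$ does not contain $T$.
A second application of Lemma~\ref{remainder} certifies $H$.
\end{proof}

\subsection{All polynomials with integer coefficients}

\begin{theorem}\label{all-cert}
Every computable sequence $(F_n)$ in $\Z[Z_1,\dots,Z_m]$ is certifiable.
\end{theorem}

\begin{proof}
All choices below are computable in $n$, which we omit.
Choose an integer $D \geq 2$ greater than the total degree of $F$.
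For $0 \leq j \leq m$, let
$$
	E^{(j)} := F(T, T^D, \dots, T^{D^{j-1}}, Z_{j+1}, \dots, Z_m) .
$$
Thus $E^{(0)} = F$ and $E^{(m)} \in \Z[T]$.
We have $\deg_T E^{(j)} < D^j$ for every $j$, and
\begin{equation}\label{kron}
	E^{(j)} \equiv E^{(j+1)} \pmod{T^{D^j} - Z_{j+1}} \qquad (0 \leq j < m).
\end{equation}
Proposition~\ref{stair-all} gives staircase polynomials $H$ and $H^*$ with
\begin{equation}\label{kron-top}
	E^{(m)} \equiv H(T) - H^*(T) \pmod{T^{D^m} - 1} .
\end{equation}
Let $C$ bound all the $E^{(j)}$, and let $B := 4CW^C$.

By Proposition~\ref{stair-cert} and Lemma~\ref{closure}, $H(B) - H^*(B)$ is certifiable.
Lemma~\ref{remainder}, applied to \eqref{kron-top}, certifies $E^{(m)}(\vec Z,B)$.
Applied to \eqref{kron}, it then certifies $E^{(j)}(\vec Z,B)$ for $j = m-1, \dots, 0$ in turn.
The last of these is $F$.
The number of steps is $m+1$, independently of $n$.
\end{proof}

\section{Diophantine definition of powers and positivity}\label{sec-powers}

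It remains to prove (P1) and (P2).
We begin with the Chebyshev polynomials.

For an element $\mu$ of a ring $\calR$, let
$$
	\calR\langle\mu\rangle := \calR[\eps]/(\eps^2 - \mu\eps - \mu) .
$$
This is a free $\calR$-module with basis $1, \eps$,
so an equation in $\calR\langle\mu\rangle$ amounts to two equations in $\calR$.
Since $\eps^2 \equiv 0 \pmod{\mu}$, every $P \in \Z[Z]$ and $a \in \calR$ satisfy
\begin{equation}\label{dual}
	P(a + a\eps) \equiv P(a) + aP'(a)\,\eps \pmod{\mu} .
\end{equation}

\begin{define}
Let $\Ch(n,a,x,y)$ be the system which says that, with $\mu := ay^2$,
there exist $u_0,u_1,v_0,v_1$ such that
\begin{gather}
	x^2 - (a^2-1)y^2 = 1, \qquad x \equiv 1 \text{ and } y \equiv n \pmod{a-1}, \label{ch1}\\
	(u_0+u_1\eps)^2 - \big((a+a\eps)^2 - 1\big)(v_0+v_1\eps)^2 = 1
		\quad\text{in } \calR\langle\mu\rangle, \label{ch2}\\
	u_0 \equiv x, \quad v_0 \equiv y, \quad u_1 \equiv nay \pmod{\mu} . \label{ch3}
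\end{gather}
\end{define}

\begin{prop}\label{ch}
Let $n \in \N$.
\begin{enumerate}
\item[(a)] $\Ch(n,a,\cX_n(a),\cY_n(a))$ holds for every element $a$ of every ring.
\item[(b)] If $\Ch(n,a,x,y)$ holds in $\Z$ and $a \geq n+4$, then $x = \cX_n(a)$ and $y = \cY_n(a)$.
\end{enumerate}
\end{prop}

\begin{proof}
For (a), take $u_0+u_1\eps := \cX_n(a+a\eps)$ and $v_0+v_1\eps := \cY_n(a+a\eps)$.
All conditions follow from the Pell identity, \eqref{cheb-id} and \eqref{dual}.

We turn to (b).
By \eqref{ch1} and Proposition~\ref{cheb-int}(a),
we have $x = \pm\cX_k(a)$ and $y = \cY_k(a)$ for some $k \in \Z$.
Modulo $a-1 \geq 3$ these are congruent to $\pm 1$ and $k$.
So the sign is positive and $k \equiv n \pmod{a-1}$.
We have to show that $k=n$.
If $|k| \leq 1$, this follows from $|k-n| < a-1$.
Assume that $|k| \geq 2$.
Then Proposition~\ref{cheb-int}(b) gives
\begin{equation}\label{ybig}
	|y| \geq (2a-1)^{|k|-1} \geq 1 + (|k|-1)(2a-2) > |k| + n .
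\end{equation}

In particular $\mu > 0$.
The element $\delta := 1+\eps$ satisfies $\delta^2 - (\mu+2)\delta + 1 = 0$.
This equation has two irrational real roots, one in $(0,1)$ and one greater than $\mu+1$.
Identifying $\delta$ with the larger root makes $\Z\langle\mu\rangle$ an order in a real quadratic field.
For $\alpha := a\delta = a+a\eps$ we have $\alpha > 1$ and
$$
	0 < \bar\alpha = a/\delta < a/\mu = 1/y^2 < 1/2 .
$$
By \eqref{ch2} and Proposition~\ref{cheb-quad}, there are $j \in \Z$ and $\sigma = \pm1$ with
$u_0+u_1\eps = \sigma\cX_j(\alpha)$ and $v_0+v_1\eps = \sigma\cY_j(\alpha)$.
Using \eqref{dual} and $\cX_j' = j\cY_j$, condition \eqref{ch3} becomes
\begin{equation}\label{three}
	\sigma\cX_j(a) \equiv x, \quad \sigma\cY_j(a) \equiv y, \quad
	\sigma j a \cY_j(a) \equiv nay \pmod{ay^2} .
\end{equation}
The last two congruences give $jay \equiv nay \pmod{ay^2}$, hence $y \mid j-n$.
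The first two give
$$
	\cY_{j-k}(a) = \cY_j(a)\,x - \cX_j(a)\,y \equiv 0 \pmod{y^2} ,
$$
hence $y \mid j-k$ by Proposition~\ref{cheb-int}(c).
So $y$ divides $k-n$, and \eqref{ybig} forces $k=n$.
\end{proof}

To pass to ordinary powers we cannot yet use inequalities.
We avoid them by letting each modulus depend on the value which is being tested.

\begin{prop}\label{powers}
Statement \textup{(P1)} holds.
\end{prop}

\begin{proof}
Let $\Pow^+(n,p,w)$ be the system
\begin{align*}
	(\exists h,h_1,a,x,y)\big(&\Ch(n,p+n+3,h,h_1) ~\wedge~ a = h + w^2 + p^2 + n + 4 \\
	\wedge~ &\Ch(n,a,x,y) ~\wedge~ w \equiv x + (p-a)y \!\!\pmod{2ap-p^2-1}\big).
\end{align*}
Let $n \in \N$.
By Proposition~\ref{ch}(a) and \eqref{cheb-power}, $\Pow^+(n,p,p^n)$ holds in every ring.
Conversely, suppose that $\Pow^+(n,p,w)$ holds in $\Z$ with $p \geq 1$.
Proposition~\ref{ch}(b) gives $h = \cX_n(p+n+3) \geq p^n$.
Then $a \geq n+4$, so $x = \cX_n(a)$ and $y = \cY_n(a)$.
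By \eqref{cheb-power}, the difference $w - p^n$ is divisible by
$$
	2ap - p^2 - 1 \geq 2a - p^2 - 1 > h + w^2 \geq |w - p^n| .
$$
Hence $w = p^n$.

To remove the restriction $p \geq 1$, let $\Pow(n,z,y)$ be the system
\begin{align*}
	(\exists h,p,w)\big(&\Pow^+(n,1+z^2,h) ~\wedge~ p = h + y^2 + z^2 + 1 \\
	\wedge~ &\Pow^+(n,p,w) ~\wedge~ y \equiv w \!\!\pmod{p-z}\big).
\end{align*}
It holds in every ring when $y = z^n$.
If it holds in $\Z$, then $h = (1+z^2)^n \geq |z^n|$ and $w = p^n$.
So $y - z^n$ is divisible by $p - z \geq h + y^2 + 1 > |y - z^n|$, and $y = z^n$.
\end{proof}

For (P2) we need a bound on the length of sums of squares.
The following is a known consequence of the Milnor conjectures (see \cite{pfister};
a sharper bound for $m \geq 2$ is proved in \cite{jannsen}).

\begin{fact*}
In a finitely generated field of transcendence degree at most $m$ over $\Q$,
every sum of squares is a sum of $2^{m+2}$ squares.
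\end{fact*}

So a non-negative polynomial $P$ satisfies an identity $d^2P = \sum a_l^2$ of bounded length.
Such an identity says nothing at the points where $d$ vanishes.
We cover those points by a second identity valid on $d=0$, and so on.

\begin{prop}\label{positivity}
Statement \textup{(P2)} holds.
\end{prop}

\begin{proof}
Let $s := 2^{m+2}$.
The system $\Pos_m(x)$ asks for elements $c$, $N$, $d_j$, $g_j$ and $a_{jl}$,
where $1 \leq j \leq m+1$ and $1 \leq l \leq s$.
Writing $f_j := d_j^2 x - \sum_l a_{jl}^2$, it requires:
\begin{enumerate}
\item[(i)] $N$ and $c-1$ are sums of four squares.
\item[(ii)] For every $j$, $\Pow(N,f_j,g_j)$ holds and $cg_j$ lies in the ideal $(d_1,\dots,d_{j-1})$.
\item[(iii)] $c$ lies in the ideal $(d_1,\dots,d_{m+1})$.
\end{enumerate}
For $j=1$ the ideal in (ii) is zero.

Suppose that this system holds in $\Z$.
Then $c \geq 1$, so by (iii) there is a smallest $j$ with $d_j \neq 0$.
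For this $j$, condition (ii) says that $cf_j^N = 0$.
Hence $f_j = 0$, which implies $x \geq 0$.

Now let $x = P \in \Z[\vec Z]$ be non-negative on $\R^m$.
We choose $d_j, a_{jl} \in \Z[\vec Z]$ by induction on $j$,
such that the ideals $J_j := (d_1,\dots,d_j)$ of $\Q[\vec Z]$ satisfy
\begin{equation}\label{strata}
	f_j \in \sqrt{J_{j-1}} \quad\text{and}\quad \dim \Q[\vec Z]/J_j \leq m-j .
\end{equation}
Here $J_0 = 0$, and the zero ring has dimension $-1$.
If $J_{j-1}$ is the unit ideal, any choice will do.
Otherwise let $\calR := \Q[\vec Z]/\sqrt{J_{j-1}}$.
Its total ring of fractions is a finite product of finitely generated fields
of transcendence degree at most $m$.
By Tarski's principle, $P$ takes only non-negative values over every real closed field.
So the image of $P$ in each of our fields is non-negative for every ordering,
and it is a sum of squares by Artin's criterion.
(In a field of characteristic zero without orderings, every element is a sum of squares.)
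By the Fact, $P$ is a sum of $s$ squares in the total ring of fractions.
Clearing denominators, we find $d_j, a_{jl} \in \Z[\vec Z]$
such that $f_j$ vanishes in $\calR$ and $d_j$ is not a zero divisor in $\calR$.
Dividing out $d_j$ lowers the dimension, so \eqref{strata} holds.

At the end, $J_{m+1}$ is the unit ideal.
Choose $N \in \N$ with $g_j := f_j^N \in J_{j-1}$ for all $j$.
Finally choose a positive integer $c$ which clears the denominators
in these memberships and in $1 \in J_{m+1}$.
Then (i)--(iii) hold in $\Z[\vec Z]$.
\end{proof}

This completes the proof of Theorem~\ref{all-cert}.

\section{Recursively enumerable sets}\label{sec-re}

We now prove the Main Theorem, for a somewhat larger class of rings, and derive its consequences.

Call an integral domain $\calA$ \emph{residually $\Z$} if for every non-zero $a \in \calA$
there is a homomorphism $\varphi: \calA \to \Z$ with $\varphi(a) \neq 0$.
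Polynomial rings over $\Z$ are examples.
For finitely generated $\calA$,
the condition says that the integer points are Zariski dense in $\operatorname{Spec} \calA$.
Call a prime $p$ \emph{good} for $\calA$ if, in every solution of $u^2 - pv^2 = 1$ in $\calA$,
the element $v$ is algebraic over $\Q$.

\begin{lemma}\label{nat}
Let $\calA$ be residually $\Z$.
\begin{enumerate}
\item[(a)] If $\calA$ is a polynomial ring over $\Z$, then every prime is good.
	If $\calA$ is finitely generated, then all but finitely many primes are good.
\item[(b)] For every prime $p$ there is a system $\Nat_p(n)$, independent of $\calA$,
	which defines $\N$ in $\calA$ whenever $p$ is good for $\calA$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In the first case $u \pm v\sqrt p$ are units in a polynomial ring over $\R$, hence constants.
In the second case, the $\Q$-variety with coordinate ring $\calA \otimes \Q$ has a dense set of rational points.
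It therefore has a smooth rational point and is geometrically integral.
By Rosenlicht's unit theorem (\cite{rosenlicht}), the group
$(\calA \otimes \overline\Q)^*/\overline\Q^{\,*}$ is free abelian of finite rank.
The Galois group of $\Q$ acts on the class of $u + v\sqrt p$ through the quadratic character of $\Q(\sqrt p)$.
Non-trivial classes belonging to different primes are thus linearly independent,
and they can exist for only finitely many $p$.
For the other primes, $u \pm v\sqrt p \in \overline\Q$.

(b) Let $\Nat_p(n)$ say that there exist $u,v$ with $u^2 - pv^2 = 1$ and $n+1 \mid v$,
such that $n$ and $v-1$ are sums of four squares.
Every $n \in \N$ satisfies this in $\Z$, and hence in $\calA$,
by the Pell equation for the non-square $p(n+1)^2$.
Conversely, let $\Nat_p(n)$ hold in $\calA$.
As $v$ is algebraic, there is an integer $M$ with $\varphi(v) \leq M$ for all $\varphi: \calA \to \Z$.
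Then $0 \leq \varphi(n) < M$ for all $\varphi$.
So $\prod_{i=0}^{M-1}(n-i) = 0$, and $n \in \N$ because $\calA$ is a domain.
\end{proof}

\begin{theorem}\label{main}
Let $\calI$ be an r.e.\ family of ideals of $\Z[Z_1,\dots,Z_k]$ and let $p$ be a prime.
There is a system $\Sigma(\vec x)$ such that:
\begin{enumerate}
\item[(a)] In every ring, every zero of an ideal in $\calI$ satisfies $\Sigma$.
\item[(b)] If $\calA$ is residually $\Z$ and $p$ is good for $\calA$,
	then every $\vec x \in \calA^k$ satisfying $\Sigma$ is a zero of an ideal in $\calI$.
\end{enumerate}
The number of unknowns and the degrees in $\Sigma$ can be bounded in terms of $k$.
\end{theorem}

With $p=2$ and Lemma~\ref{nat}(a), this gives the Main Theorem.

\begin{proof}
Let $(F_n)$ be a computable enumeration of $\Z[Z_1,\dots,Z_k]$.
By Theorem~\ref{all-cert}, it is certified by a system $\Ev(n,\vec x,y)$.
Let $\calE$ be the set of all $n$ such that $F_n = G_1^2 + \dots + G_t^2$
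for one of the lists $(G_1,\dots,G_t)$ presenting $\calI$.
This set is r.e., so it is defined in $\Z$ by a system $\Gamma(n)$.
Let $\Sigma(\vec x)$ be
$$
	(\exists n)\big(\Nat_p(n) ~\wedge~ \Gamma(n) ~\wedge~ \Ev(n,\vec x,0)\big).
$$

Suppose that $\vec x \in \calR^k$ is a zero of an ideal in $\calI$.
Then $F_n(\vec x) = 0$ for some $n \in \calE$.
The systems $\Nat_p(n)$, $\Gamma(n)$ and $\Ev(n,\vec Z,F_n)$ hold in $\Z[\vec Z]$.
Applying the homomorphism $\vec Z \mapsto \vec x$ proves (a).

Suppose that $\Sigma(\vec x)$ holds in $\calA$.
By Lemma~\ref{nat}(b), the witness $n$ lies in $\N$,
so it is fixed by every homomorphism $\varphi: \calA \to \Z$.
At least one such $\varphi$ exists, and it shows that $n \in \calE$.
Fix a list presenting an ideal of $\calI$ with $F_n = \sum G_i^2$.
For every $\varphi$, condition (C2) gives $F_n(\varphi(\vec x)) = 0$,
hence $\varphi(G_i(\vec x)) = 0$ for all $i$.
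Since $\calA$ is residually $\Z$, all $G_i(\vec x)$ vanish.
This proves (b).

Only $\Gamma$ depends on $\calI$.
It can be obtained by fixing the parameter in a diophantine definition of a universal r.e.\ set,
which gives the last assertion.
\end{proof}

\begin{theorem}\label{classification}
Let $\calA$ be a finitely generated domain which is residually $\Z$,
for example $\Z[Z_1,\dots,Z_m]$.
A set $\calS \subseteq \calA^k$ is diophantine without parameters
if and only if $\calS$ is r.e.\ and $\sigma(\calS) \subseteq \calS$ for every endomorphism $\sigma$ of $\calA$.
\end{theorem}

\begin{proof}
Write $\calA = \Z[Z_1,\dots,Z_m]/J$.
The ideal $J$ is r.e., so the solutions of a system in $\calA$ can be enumerated.
Endomorphisms preserve them.

Conversely, let $\calS$ be r.e.\ and stable under endomorphisms.
For every tuple $(G_1,\dots,G_k)$ in the preimage of $\calS$, form the ideal
$$
	(J,\; Y_1 - G_1,\; \dots,\; Y_k - G_k) \subseteq \Z[Z_1,\dots,Z_m,Y_1,\dots,Y_k] .
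$$
Apply Theorem~\ref{main} to this r.e.\ family and a good prime, and call the system $\Sigma(\vec z,\vec y)$.
In $\calA$, it holds if and only if $\vec Z \mapsto \vec z$ defines an endomorphism $\sigma$
and $\vec y \in \sigma(\calS)$.
Therefore $(\exists \vec z)\,\Sigma(\vec z,\vec y)$ defines $\bigcup_\sigma \sigma(\calS) = \calS$.
\end{proof}

If $\calS$ is only assumed to be r.e.,
one can substitute the generators of $\calA$ for $\vec z$ in this proof.
The result defines $\calS$ with coefficients in $\calA$.
For $\calA = \Z[Z]$ this recovers the theorem of \cite{denef-zt}.

\begin{cor}\label{uniform}
Fix $k$.
Each of the following relations is defined by one system
in all polynomial rings over $\Z$, in finitely or infinitely many variables:
\begin{enumerate}
\item[(a)] $y \in \Z[x_1,\dots,x_k]$.
\item[(b)] $x_1,\dots,x_k$ are algebraically dependent over $\Q$.
\end{enumerate}
\end{cor}

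\begin{proof}
Apply the Main Theorem to the ideals $(Y-F)$ with $F \in \Z[Z_1,\dots,Z_k]$,
and to the ideals $(F)$ with $F \neq 0$.
\end{proof}

\begin{cor}\label{unsolvable}
Let $\calF \subseteq \Z[Z_1,\dots,Z_k]$ be an r.e.\ set of polynomials without integer zeros.
There is a single polynomial $P$ over $\Z$ without integer zeros such that
every $F \in \calF$ divides $P(G_1,\dots,G_r)$ for suitable $G_1,\dots,G_r \in \Z[Z_1,\dots,Z_k]$.
\end{cor}

\begin{proof}
Apply the Main Theorem to the ideals $(F)$ with $F \in \calF$,
and let $P(\vec x,\vec w)$ be the sum of the squares of the equations of $\Sigma$.
By part (b), $P$ has no zero in $\Z$.
By part (a), it has a zero in $\Z[Z_1,\dots,Z_k]/(F)$.
\end{proof}

For instance, $\calF$ can be the set of all polynomials in $k$ variables
whose unsolvability is provable in Peano arithmetic.
Each of these statements then follows from the unsolvability of $P$ by a polynomial identity.

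We close with the question which remains open:
does the Main Theorem hold if (b) is required for the field $\Q$?
A positive answer would make $\Q[Z]$ diophantine in $\Q(Z)$.
To see this, take a computable sequence of distinct rational points $P_n$ on an affine elliptic curve
and a computable enumeration $(F_n)$ of $\Q[Z]$.
Let $\Sigma(P,x,y)$ be the system for the conditions ``$P = P_n$ and $y = F_n(x)$'',
with denominators cleared.
Every point of the curve over $\Q(Z)$ is constant.
If such a point $P$ satisfies $\Sigma(P,Z,y)$ in $\Q(Z)$,
then specialising $Z$ to almost all rational numbers shows that $P = P_n$ and $y = F_n$ for some $n$.
By (a), every $F_n$ occurs in this way.

\end{document}
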